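# A de Sitter No-Go Theorem for Type II Superstrings at All Orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study de Sitter solutions of type II superstrings and M-theory with local higher-derivative corrections of any order, including loop, D-instanton and Ramond–Ramond terms. We prove that there is no smooth warped compactification to $dS_d$, with fields varying slowly on the local cutoff scale, if $d+r\ge7$ ($d+r\ge8$ in M-theory), where $r$ is the number of commuting internal symmetries. Homogeneous and conformally flat internal spaces are excluded for every $d$. The threshold for slow variation is independent of the topology, the volume, the fluxes and, in type IIB, the string coupling. On any other internal space, such a solution must have Ricci curvature parametrically smaller, in mean square, than its Riemann curvature.

---

Whether higher-curvature terms can produce de Sitter space is an old question in string cosmology. In type II theories these terms start at order $\alpha'^3$ [1], and in type IIB their leading coefficient is a modular function $f_0(\tau)$ which includes loop and D-instanton effects [2]. Bento [3] observed that all modular-invariant coefficients are stationary at the elliptic points of $SL(2,Z)$. This gave ten-dimensional de Sitter solutions of the corrected type IIB equations, argued to persist at all orders, and none in type IIA.

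At the two-derivative level, smooth de Sitter compactifications are excluded by the theorem of Gibbons and of Maldacena and Nuñez [4]. The latter authors point out that higher-derivative terms invalidate the proof, and such terms have been proposed as a way around it [5]. The theorem has been extended to all orders in $\alpha'$ for the tree-level heterotic string [6], and there is a tree-level worldsheet argument without Ramond–Ramond flux [7]. Quadratic curvature terms on spheres and tori were studied in [8]. The no-go theorems for $d\ge7$ of [9] allow branes and orientifolds, but no higher derivatives. Recently, Zigdon [10] has argued against de Sitter space times any closed manifold in string perturbation theory, assuming a version of the Gibbons–Hawking entropy proposal and an expansion about a classical background.

In this letter we prove a no-go theorem directly from the corrected type II and eleven-dimensional field equations, without either of these assumptions. Smallness of the corrections is not enough for this purpose, since the cosmological constant and the flux densities may be smaller still. We shall bound the integrated corrections by a small multiple of these very quantities.

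Let us begin with the ten-dimensional problem. At an elliptic point, the equation of [3] for the sectional curvature $K$ is

$$\alpha_1K+\alpha_2f_0K^4=0 .\tag{1}$$

Its nonzero root lies at the Planck scale, and it depends on the choice of field variables. Indeed, the modular-invariant redefinition $g_{ij}\to(1+af_0R^3)g_{ij}$ adds $4af_0R^4$ to the Lagrangian at this order, so $\alpha_2$ can be given any value. This freedom is well known, and $\alpha_2$ vanishes when the quartic term is written with the Weyl tensor [11]. We therefore ask for solutions below the cutoff, and we allow compactification, warping and fluxes.

Consider, in the Einstein frame and for $D=10$ or $11$,

$$ds^2=e^{2A}ds_d^2+ds_M^2,\qquad d\ge2 .\tag{2}$$

Here $ds^2_d$ is maximally symmetric with curvature $K\ge0$, and $M$ is a closed connected manifold of dimension $n=D-d$, possibly a point. All fields are smooth and share the symmetry of $ds_d^2$. Duality monodromies are allowed, but branes and orientifold planes are not.

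The scalars $\phi$ take values in the hyperbolic plane of curvature $-1$ in type IIB and in the real line in type IIA. They are absent for $D=11$. We write $P_{ij}=\langle\partial_i\phi,\partial_j\phi\rangle$, and let $F$ denote the remaining field strengths, with dilaton factors absorbed. After dualising its electric parts, $F$ consists of internal $p$-forms $f_p$ with $p\ne1$, where $p=0$ is the Romans mass. The Einstein and scalar equations are

$$R_{ij}=\tfrac12P_{ij}+J_{ij},\qquad J_{ij}=\sum_p\Big[\tfrac12(f_p^2)_{ij}-\frac{p-1}{2(D-2)}|f_p|^2g_{ij}\Big]+E_{ij}+Z_{ij},\tag{3}$$

$$\sigma\equiv\nabla^i\partial_i\phi=(\text{terms quadratic in }F)+E^\phi+Z^\phi .\tag{4}$$

The term $E$ contains the local corrections up to an arbitrary finite order. The remainder $Z$ stands for everything omitted, such as higher orders and Casimir energy. No other field equation will be used.

The corrections are measured by a local cutoff length $\ell(\phi)$, chosen as follows.

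- For $D=11$, it is the Planck length $\ell_P$.
- In type IIA we take $e^\phi\le1$ and $\ell^2=\ell_P^2e^{-\phi/2}$, the string scale.
- In type IIB we put $\ell^2=\ell_P^2e^{\psi(\log\tau_2)}$ in the fundamental domain, with $\tau_2={\rm Im}\,\tau$. The smooth function $\psi$ vanishes for $\tau_2\le2$, obeys $0\le\psi''\le1/12$, and has $\psi'=1/2$ for large $\tau_2$.

The last function is smooth, modular invariant and comparable to the species length [12] at every coupling. The eigenvalues of its Hessian are $\ell^2(\psi''+\psi'^2)$ and $-\ell^2\psi'$. Thus in all cases we have, on moduli space,

$$|\partial\ell^2|\le\tfrac12\ell^2,\qquad-\ell^2\le{\rm Hess}\,\ell^2\le\tfrac13\ell^2 .\tag{5}$$

We make two standard assumptions about the corrections to the action.

1. Each has dimension $w\ge8$ and contains at least four factors of ${\rm Riem}$, $F$, $d\phi$ or their covariant derivatives. This reflects the absence of corrections to two- and three-point amplitudes. The complete tree-level bosonic action at order $\alpha'^3$ has this form [13].
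2. Its coefficient, and the covariant derivatives of that coefficient on moduli space, are $O(\ell^{w-2})$. In type IIB this says that they grow no faster than at tree level, as is the case for $f_0\sim\tau_2^{3/2}$.

Nothing else about the coefficients is needed. These assumptions cover the $R^4$ action of [3] for every value of $\alpha_2$. On varying the action, a factor is lost only through an integration by parts. Hence both $E_{ij}$ and $E^\phi$ have the form

$$E=U+\nabla^kV_k ,\tag{6}$$

where every term of $U$ has at least four factors and every term of $V$ at least three. Chern–Simons corrections contribute in the same way.

It is convenient to replace $ds_d^2$ by a round sphere of curvature $K$, or by a flat torus if $K=0$. Invariant tensors are built from internal tensors, the external metric and the external volume form. All equations therefore carry over, with a factor $i$ accompanying the volume form. We obtain a closed Riemannian manifold $N$, to which all derivatives, Hermitian norms and integrals refer unless marked by $M$. Integration over $N$ amounts to integration over $M$ with weight $e^{dA}$.

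Let $L=\ell/\delta$, with $0<\delta\le1$ constant. For $T={\rm Riem},F,\nabla d\phi$, of dimension $s=2,1,2$ respectively, put

$$y_j(T)=L^{j+s}|\nabla^jT|,\qquad x=L|d\phi|+\sum_T\sum_{j\le m}y_j(T).$$

We fix $m\ge1$ so large that every factor in $U,\nabla U,V,\nabla V,\nabla^2V$ occurs in $x$. A solution is called *slowly varying* if, everywhere,

$$L|d\phi|\le1,\qquad y_j(T)\le1\quad(j\le2m),\qquad|Z|+L|\nabla Z|\le L^{-2}.\tag{7}$$

In words, the fields vary over distances at least $1/\delta$ times the local cutoff length. We write $\lesssim$ for an inequality up to a constant which depends on the truncated theory, but not on $\delta$ or the solution. Dimensional analysis gives

$$|U|+L|\nabla U|\lesssim\delta^6L^{-2}x^4,\qquad|V|+L|\nabla V|+L^2|\nabla^2V|\lesssim\delta^6L^{-1}x^3 .\tag{8}$$

The internal symmetry is counted as follows. Suppose that the universal cover of $M$ carries an $r$-dimensional space of commuting Killing vectors which preserve $A$ and $\phi$, and that deck transformations map this space to itself. Examples are an effective $T^r$ action, with or without fixed points, and a $T^r$ fibration with monodromy and fibrewise invariant fields. The choice $r=0$ is always allowed.

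Put $h=Ke^{-2A}$ and ${\cal Z}=\int(|Z|+L|\nabla Z|)$. Our result is the following.

*There is a $\delta_0>0$, depending only on the truncated theory, such that every slowly varying solution with $\delta\le\delta_0$ satisfies*

$$\int\big(h+|F|^2+L^2|{\rm Ric}_M|^2\big)\lesssim\delta^6\int L^2|{\rm Riem}_M|^2+{\cal Z}.\tag{9}$$

*If $n-r\le3$, or if $M$ is locally conformally flat or covered by a homogeneous space, then*

$$\int\big(h+|F|^2+L^2|{\rm Riem}|^2\big)\lesssim{\cal Z}.\tag{10}$$

*In these cases every such solution with $Z=0$ has $K=0$, no flux and a flat metric.*

For the proof we introduce

$$I=\int(h+|F|^2),\qquad X=\int L^{-2}x^4,\qquad Q=\int L^2|{\rm Riem}|^2,\qquad Y=I+\delta^6X+{\cal Z}.$$

We shall show that $Y\lesssim\delta^6Q+{\cal Z}$ always holds, and that $Q\lesssim Y$ in the cases listed.

First, we control higher derivatives by a weighted form of Hamilton's interpolation argument [14]. Fix $T$, and let $d\nu=L^{-2}d{\rm vol}$ and $p_j=4m/(2m-j)$. For $0\le j<2m$ put $a_j=\int y_j^{p_j}d\nu$, and let $a_*=\max_ja_j$. By (5) and (7), $|\nabla L|\le1/4$. For $j\ge1$, one integration by parts and Hölder's inequality give

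$$a_j\lesssim\int y_{j-1}\,y_j^{p_j-2}\,(y_{j+1}+y_j)\,d\nu\lesssim a_{j-1}^{1/p_{j-1}}\,a_*^{1-1/p_{j-1}} .$$

Here we used $1/p_{j-1}+1/p_{j+1}=2/p_j$, with $p_{2m}=\infty$, and $y_j\le1$. Iterating up to the index at which $a_j=a_*$ shows that $a_*\lesssim a_0$. Since $p_j\le4$ for $j\le m$,

$$\int L^{-2}y_j(T)^4\lesssim\int L^{-2}y_0(T)^2\qquad(j\le m).\tag{11}$$

No Sobolev constant or injectivity radius enters this estimate.

Eqs. (3), (4), (7) and (8) now imply

$$\int L^2\big(|J|^2+|\sigma|^2+|\nabla J|^{4/3}\big)\lesssim Y .\tag{12}$$

The corrections contribute at most $\delta^8X$ and the remainder at most ${\cal Z}$, up to constants. For the flux terms we use $L^2|F|^4\le|F|^2$, together with

$$L^2(|F||\nabla F|)^{4/3}\le L^{-2}\big(y_0(F)^2+y_1(F)^4\big)$$

and (11).

Next we estimate the scalars. Their target has nonpositive curvature, so the Bochner formula for maps [15] gives

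$$\tfrac12\Delta|d\phi|^2\ge|\nabla d\phi|^2+\langle\nabla_i\sigma,\partial^i\phi\rangle+R^{ij}P_{ij}.$$

Since $P$ has rank at most two, $R^{ij}P_{ij}\ge\frac14|d\phi|^4-|J||d\phi|^2$. Eq. (5) gives $\Delta L^2\le L^2(\frac13|d\phi|^2+\frac12|\sigma|)$. Multiplying the Bochner formula by $L^2$ and integrating, we find

$$\int L^2\big(|\nabla d\phi|^2+\tfrac1{12}|d\phi|^4\big)\le\int L^2\big(|\sigma|^2+(|\sigma|+|J|)|d\phi|^2\big).$$

The positive coefficient $\frac1{12}=\frac14-\frac16$ is what allows the cutoff to vary over $M$. Set $q=|d\phi|^2+|\nabla d\phi|$, so that $|\nabla P|^{4/3}\lesssim q^2$. Young's inequality, (11) and (12) yield

$$\int L^2\big(q^2+|{\rm Ric}|^2+|\nabla{\rm Ric}|^{4/3}\big)\lesssim Y,\qquad X\lesssim Q+Y .\tag{13}$$

We turn to the warp factor. The external sectional curvature is $h-|\nabla A|^2$. That of a mixed plane with internal unit vector $e$ is $-\nabla^2A(e,e)-(e\cdot\nabla A)^2$. At a nonzero maximum of $L|\nabla A|$, the choice $e=\nabla A/|\nabla A|$ gives

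$$|\nabla A|^2\le|{\rm Riem}|+|\nabla A||\nabla\log L| .$$

Hence $L|\nabla A|\le2$ and $L^2h\le5$ everywhere.

The external components of $\nabla^2A$ equal $|\nabla A|^2g_{\mu\nu}$, so $|\nabla A|^2\le|\nabla^2A|$. If $\Pi$ is the projector on the external directions, then $|\nabla\Pi|\lesssim|\nabla A|$ and

$$\Delta A=(d-1)h-\tfrac1d\Pi^{ij}R_{ij}.\tag{14}$$

The Bochner formula for $A$, integrated with weight $L^2$, is

$$\int L^2|\nabla^2A|^2=\int\Big[L^2(\Delta A)^2-L^2{\rm Ric}(\nabla A,\nabla A)+\Delta A\,\nabla L^2\!\cdot\!\nabla A-\nabla^2A(\nabla L^2,\nabla A)\Big].$$

Up to a constant, the integrand on the right is at most

$$L^2\big(h^2+|{\rm Ric}|^2+|{\rm Ric}||\nabla^2A|+|d\phi||\nabla^2A|^{3/2}\big).$$

Young's inequality and (13) then give

$$\int L^2\big(h^2+|\nabla^2A|^2+|\nabla A|^4\big)\lesssim Y .\tag{15}$$

We can now carry out the argument of [4]. Inserting (3) in (14), we have

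$$\Delta A=(d-1)h+\sum_p\frac{p-1}{2(D-2)}|f_p|^2-\tfrac1d\Pi^{ij}(E_{ij}+Z_{ij}).\tag{16}$$

All flux coefficients are positive except that of the Romans mass. In type IIA we therefore add one eighth of the dilaton equation,

$$\Delta\phi=\sum_{p\ {\rm even}}\tfrac{5-p}4|f_p|^2-\tfrac12|f_3|^2+\tfrac12|f_7|^2+E^\phi+Z^\phi .$$

The coefficients become $(p+3)/32$ for even $p$, $1/16$ for $p=3$ and $7/16$ for $p=7$, and are all positive. We integrate over $N$, move the divergence in (6) onto $\Pi$, and use (8) and (15):

$$I\lesssim\int\big(|U|+|\nabla A||V|\big)+{\cal Z}\lesssim\delta^6(X+Y)+{\cal Z}.$$

Together with (13), this shows that for small $\delta$

$$Y\lesssim\delta^6Q+{\cal Z}.\tag{17}$$

The internal components of ${\rm Riem}$ are those of ${\rm Riem}_M$, and the others are $O(h+|\nabla^2A|)$. The internal components of ${\rm Ric}$ differ from ${\rm Ric}_M$ by $O(|\nabla^2A|)$. Hence (13) and (15) give

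$$Q\lesssim\int L^2|{\rm Riem}_M|^2+Y,\qquad\int L^2|{\rm Ric}_M|^2\lesssim Y ,\tag{18}$$

and (9) follows from (17).

If $|{\rm Riem}_M|\le C(n)|{\rm Ric}_M|$, then (18) gives $Q\lesssim Y$, and (17) implies (10). This curvature bound holds when $n\le3$ or $M$ is locally conformally flat, because the Weyl tensor then vanishes. By the gap theorem of Böhm, Lafuente and Simon [16], it also holds on every homogeneous Riemannian manifold, with a constant depending only on $n$.

It remains to prove $Q\lesssim Y$ when $r\ge1$ and $n-r\le3$. Let $\xi_a$ be a basis of the commuting Killing vectors, regarded as Killing vectors of the cover of $N$, and let $B_{a\,ij}=\nabla_i\xi_{a\,j}$. The usual Kaluza–Klein matrix $\xi_a\cdot\xi_b$ degenerates where orbits shrink, so we replace it by

$$G_{ab}=\xi_a\cdot\xi_b+\lambda\,B_a\cdot B_b,\qquad\lambda=\eta L^2 .\tag{19}$$

The constant $0<\eta\le1$ will be fixed below. Until then, implicit constants are independent of $\eta$, and $\lambda|{\rm Riem}|\le\eta$.

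A Killing vector is determined by $\xi$ and $B$ at one point [17], so $G$ is positive definite everywhere. A change of basis shifts $\log\det G$ by a constant. Hence its gradient is globally defined on $N$, and

$$\int\Delta\log\det G=0 .\tag{20}$$

The following quantities are also smooth on $N$:

$$\beta^2=G^{ab}B_a\cdot B_b,\qquad\Theta^{ij}=G^{ab}\xi_a^i\xi_b^j,\qquad|R\xi|^2=R_{ijkl}R^{ijk}{}_{l'}\Theta^{ll'} .$$

The $\xi_a$ are pointwise independent on a dense open set. Otherwise, on some open set of constant rank, one of them would be a combination $\sum u_a\xi_a$ of pointwise independent others. Commutativity gives $\xi_b(u_a)=0$, and contracting the Killing equation with $\xi_b$ then gives $du_a=0$. A nonzero Killing vector would thus vanish on an open set, which is impossible.

At a point of this dense set, choose the basis so that $G_{ab}=\delta_{ab}$ and $\xi_a=s_ae_a$, with the $e_a$ orthonormal. The $B_a$ are then mutually orthogonal, and

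$$1-s_a^2=\lambda|B_a|^2,\qquad\lambda\beta^2\le r .$$

Commutativity implies that $t_{iab}=B_{a\,ij}\xi_b^j$ is symmetric in $a,b$ and is normal to the orbit in the index $i$. In particular, $B_a$ has no component with both indices along the orbit. We write $B_a^\perp$ for its component with both indices normal to the orbit, and $|B^\perp|^2=\sum_a|B_a^\perp|^2$.

The Killing identities are

$$\Delta\xi_j=-R_{jl}\xi^l,\qquad\nabla_kB_{ij}=-R_{ijkl}\xi^l,\qquad\Delta B_{ij}=-R_{ijkl}B^{kl}-(\nabla^kR_{ijkl})\xi^l ,$$

and the last term is $O(|\nabla{\rm Ric}|)$ by the Bianchi identity. With $v_{kab}=R_{ijkl}B_b^{ij}\xi_a^l$, we have

$$\partial_kG_{ab}=2t_{kab}-\lambda(v_{kab}+v_{kba})+\partial_k\lambda\;B_a\cdot B_b .\tag{21}$$

At our point $\Delta\log\det G={\rm tr}\,\Delta G-|\partial G|^2$. Therefore

$$\tfrac12\Delta\log\det G=\Phi-\Theta^{ij}R_{ij}+\lambda\Big(|R\xi|^2-\sum_aR_{ijkl}B_a^{ij}B_a^{kl}+4\,t\cdot v\Big)+{\cal E},\tag{22}$$

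where

$$\Phi=\beta^2-2|t|^2=|B^\perp|^2+2\lambda\sum_{a,b}|B_b|^2|B_ae_b|^2 .\tag{23}$$

The term ${\cal E}$ collects the $\nabla{\rm Ric}$ term, the square of $\lambda v$ and the derivatives of $\lambda$. Eq. (5) gives $|\nabla\lambda|\lesssim\lambda q^{1/2}$ and $|\Delta\lambda|\lesssim\lambda q$, so

$$|{\cal E}|\lesssim\lambda\Big(\beta|\nabla{\rm Ric}|+\lambda\beta^2|{\rm Riem}|^2+q\beta^2+q^{1/2}\beta|{\rm Riem}|+q^{1/2}\beta^3\Big).$$

By Young's inequality,

$$|{\cal E}|\lesssim\eta\lambda\big(\beta^4+|{\rm Riem}|^2\big)+C_\eta\lambda\big(q^2+|\nabla{\rm Ric}|^{4/3}\big).\tag{24}$$

We need two lower bounds on $\Phi$. For the first, note that $|B_ae_b|\le2|B_b|$. If $s_b\ge1/2$, this follows from $B_a\xi_b=B_b\xi_a$. If $s_b<1/2$, it follows from $\lambda|B_b|^2>3/4\ge\frac34\lambda|B_a|^2$. Now $\beta^2=|B^\perp|^2+2\sum|B_ae_b|^2$, so the Cauchy–Schwarz inequality and (23) give

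$$\lambda\beta^4\le2r|B^\perp|^2+8r^2\lambda\sum_{a,b}|B_ae_b|^4\le16r^2\Phi .\tag{25}$$

For the second bound, regard $t_i$ as a symmetric $r\times r$ matrix. Let $S=\sum_it_i^2$ and ${\cal B}={\rm diag}\,|B_a|^2$. Then $S_{bb}\le\sum_a|B_ae_b|^2$. Moreover $0\le S\le\frac12{\cal B}$ as quadratic forms, because $\sum_b|B\xi_b|^2\le\frac12|B|^2$ for every linear combination $B$ of the $B_a$. Hence

$$\Phi-|B^\perp|^2\ge2\lambda\,{\rm tr}({\cal B}S)\ge4\lambda\,{\rm tr}\,S^2 .\tag{26}$$

The two indefinite curvature terms in (22) can now be handled. Since $1-s_b^2\le\lambda\beta^2$,

$$B_{a\,ij}=\sum_b\big(t_{iab}\xi_{b\,j}-t_{jab}\xi_{b\,i}\big)+B^\perp_{a\,ij}+O(\lambda\beta^3).\tag{27}$$

For $i,j$ normal to the orbit, define

$${\cal K}_{ib,jc}=R_{ikjl}\xi_b^k\xi_c^l,\qquad{\cal T}_{ib,jc}=(t_it_j)_{bc}.$$

These satisfy $2|{\cal K}|^2\le|R\xi|^2$ and $|{\cal T}|^2={\rm tr}\,S^2$. The first term of (27) contributes $4{\cal K}\cdot{\cal T}$ to $\sum_aR_{ijkl}B_a^{ij}B_a^{kl}$, and $2{\cal K}\cdot{\cal T}$ to $t\cdot v$. Its net contribution to (22) is therefore $4\lambda{\cal K}\cdot{\cal T}$. By (26),

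$$4\lambda|{\cal K}\cdot{\cal T}|\le3\lambda|{\cal T}|^2+\tfrac43\lambda|{\cal K}|^2\le\tfrac34\big(\Phi-|B^\perp|^2\big)+\tfrac23\lambda|R\xi|^2 .$$

The other terms of (27) contribute at most

$$C\lambda\beta|{\rm Riem}|\big(|B^\perp|+\lambda\beta^3\big)\le\tfrac34|B^\perp|^2+C'\eta\lambda\big(\beta^4+|{\rm Riem}|^2\big).$$

We are left with $\frac14\Phi+\frac13\lambda|R\xi|^2$. Using (24) and (25), we obtain

$$\begin{aligned}\tfrac12\Delta\log\det G+\Theta^{ij}R_{ij}\ge{}&\frac{\lambda}{64r^2}\big(\beta^4+|R\xi|^2\big)-C\eta\lambda\big(\beta^4+|{\rm Riem}|^2\big)\\&-C_\eta\lambda\big(q^2+|\nabla{\rm Ric}|^{4/3}\big).\end{aligned}\tag{28}$$

The condition $n-r\le3$ enters at this point. The curvature components with an index along the orbit are controlled by

$$\sum_a|R_{ijkl}e_a^l|^2\le|R\xi|^2+\lambda\beta^2|{\rm Riem}|^2\le|R\xi|^2+\eta\big(\beta^4+|{\rm Riem}|^2\big).$$

Those with an external index are $O(h+|\nabla^2A|)$. The rest form an algebraic curvature tensor in at most three dimensions, which is determined by its Ricci contraction. That contraction differs from ${\rm Ric}$ by components which we have just bounded. Thus

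$$|{\rm Riem}|^2\lesssim|R\xi|^2+\eta\big(\beta^4+|{\rm Riem}|^2\big)+h^2+|\nabla^2A|^2+|{\rm Ric}|^2 .\tag{29}$$

Both (28) and (29) extend to all of $N$ by continuity. We now fix $\eta$, depending only on $D$, so small that the terms $\eta(\beta^4+|{\rm Riem}|^2)$ can be absorbed. Integrating, and using (13), (15) and (20), we find

$$\int L^2\big(\beta^4+|{\rm Riem}|^2\big)\lesssim\Big|\int\Theta^{ij}R_{ij}\Big|+Y .$$

The Killing vectors preserve $\phi$, so $\Theta^{ij}R_{ij}=\Theta^{ij}J_{ij}$. We also have $|\Theta|\le r$ and, by (21), $|\nabla\Theta|\lesssim\beta$. Moving the divergence in (6) onto $\Theta$ gives

$$\Big|\int\Theta^{ij}J_{ij}\Big|\lesssim I+{\cal Z}+\int\big(|U|+\beta|V|\big)\lesssim Y+\delta^6\int L^2\beta^4 .$$

For small $\delta$ the last term is absorbed, and $Q\lesssim Y$. Together with (17), this proves (10) and completes the proof.

Let us spell out the consequences for $Z=0$. Taking $r=0$, neither type II theory has a smooth, slowly varying $dS_d$ solution with $d\ge7$, whatever the internal metric, fluxes and axio-dilaton profile. One Killing vector excludes $dS_6$, two commuting ones exclude $dS_5$, and three exclude $dS_4$. On a homogeneous or conformally flat $M$, every $dS_d$ is excluded, and the warp factor and fluxes need not share any symmetry of $M$. On any other $M$, eq. (9) forces the root mean square of the internal Ricci tensor to be $O(\delta^3)$ times that of the Riemann tensor.

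The remainder shows what happens beyond a given truncation. If $|Z|+L|\nabla Z|\le\epsilon L^{-2}$, then (10) gives

$$K\int e^{-2A}\lesssim\epsilon\int L^{-2}.\tag{30}$$

Suppose that a family of slowly varying backgrounds in these classes solves the local equations to every order in $\delta$. Then its cosmological constant, in the units set by (30), is smaller than every power of $\delta$. This holds even if the topology and fluxes change along the family. Casimir energy belongs to $Z$, so (30) is consistent with the de Sitter constructions on hyperbolic and flat manifolds of [18]. It shows that local corrections cannot take over the role of that energy on such metrics.

We have not excluded solutions with localised sources, solutions at the cutoff, or nearly Ricci-flat spaces with $n-r\ge4$. The last case cannot be excluded by the bounds (8) alone. To see this, take $dS_d\times K3\times T^{6-d}$, which has $n-r=4$, with a large Ricci-flat K3, constant scalars and no flux. It solves (3) and (4) with $V=0$ and with $U_{\mu\nu}=(d-1)Kg_{\mu\nu}$ as the only correction. For large $m$ the function $x$ has no zero, by analyticity and compactness, so (8) holds for small enough $K>0$. This is not a string solution, but it shows that further progress needs information about the actual coefficients.

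We conclude that modular invariance, although it supplies stationary points for the axio-dilaton, does not produce de Sitter space below the cutoff. The negative result of [3] for type IIA holds there for type IIB as well. It extends, at every order in $\alpha'$, to all smooth warped flux compactifications with $n-r\le3$ and to all homogeneous or conformally flat internal spaces.
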